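% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification\magstep1
\NoRunningHeads
\NoBlackBoxes
\def\Q{\Bbb Q}
\def\cO{\Cal O}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\Nef{\operatorname{Nef}}
\def\Mov{\operatorname{Mov}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Hom{\operatorname{Hom}}

\topmatter
\title An Elementary Proof of the Hu--Keel Theorem \endtitle
\endtopmatter

\document

A basic tool of birational geometry is the theorem of Hu and Keel,
\cite{HK, 2.3, 2.9}. It says that a variety is a Mori dream space exactly
when its Cox ring is finitely generated, and that it is then a GIT quotient
of the spectrum of that ring. It also says that for this quotient, and for
similar quotients by any reductive group, the Mori chambers are the GIT
chambers and every rational contraction comes from a change of linearization.

The existing proofs each rest on a structure theory. Hu and Keel use
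variation of GIT in one direction and Mori's program in the other. Artebani,
Hausen and Laface use the combinatorial theory of Cox rings, \cite{AHL},
\cite{Ha}. Kaloghiros, K\"uronya and Lazi\'c use asymptotic valuations and a
minimal model program, \cite{KKL}. The goal of this paper is to prove the
whole theorem, in any characteristic, without these theories. In their place
come two elementary facts, each used twice.

The first is that a normal quasi-projective variety with torsion class group
is open in the spectrum of its ring of functions, and misses no divisor, (1.4).
Suppose a monomial in the generators of the Cox ring has general degree. Then
the degrees of its factors span the rational class group, so the locus where
it is non-zero is such a variety. This produces the $\Q$-factorial models
directly, one chart at a time. The same fact, applied to a torsor, gives the
quotient presentation.

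The second is that a section of a line bundle on a projective variety
satisfies a monic equation over any base point free subsystem, (1.5). With a
short count of fixed divisors this gives finite generation. It also shows
that the semi-stable locus is constant on the open segment between two Mori
equivalent big classes, and the equality of chambers follows.

Content overview: \S 1 contains the definitions and four short lemmas. The
theorem is stated and proved in \S 2, in two parts, (2.3) and (2.4). In \S 3
we compare with the earlier proofs and record what is borrowed from them.

\subhead \S 1 Sections and models \endsubhead

Varieties are irreducible, over an algebraically closed field $k$. An open
subset is {\it large} if its complement has codimension at least two. Cones
lie in rational vector spaces, and {\it polyhedral} means finitely generated.

Besides basic algebraic and convex geometry, and the construction of GIT
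quotients recalled in (2.2), we use two classical theorems. Kleiman: on a
projective variety the sum of a nef and an ample $\Q$-divisor is ample,
\cite{Kl}. Noether: the integral closure of a finitely generated $k$-domain
$S$ in a finite extension of its fraction field is a finite $S$-module,
\cite{E, 13.13}.

\definition{1.0 Notation} $X$ is a normal $\Q$-factorial projective variety
with $\Pic(X)_\Q$ finite dimensional. Let $\Lambda$ be the group generated by
Cartier divisors $D_1,\dots,D_r$ whose classes are a basis, so that
$\Lambda_\Q=\Pic(X)_\Q=\Cl(X)_\Q$. The corresponding {\it Cox ring} is
$$
R=\bigoplus_{d\in\Lambda}R_d\subset k(X)[\Lambda],\qquad R_d=H^0(X,d).
$$
(In \cite{HK} the cone on the $D_i$ is required to contain the effective cone.
We allow any basis.) A {\it section} is a non-zero homogeneous element
$s\in R$, and $X_s$ is the locus where it does not vanish. By
\cite{H, II.5.14},
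$$
H^0(X_s,d)=R[1/s]_d. \tag 1.0.1
$$
For $d\in\Lambda_\Q$ let $\Sigma(d)$ be the set of sections whose degree is
$nd$ for some integer $n>0$. Then $X(d)=\bigcup_{s\in\Sigma(d)}X_s$ is the
complement of the stable base locus. The class $d$ is {\it effective},
{\it movable} or {\it semi-ample} if $X(d)$ is respectively non-empty, large,
or all of $X$. The movable classes form a convex cone $\Mov(X)$. It has full
dimension, since it contains the ample cone.
\enddefinition

\definition{1.1 Definition: Mori dream space} An {\it SQM} of $X$ is a normal
$\Q$-factorial projective variety $X'$ with a birational map $X\dasharrow X'$
which identifies large open subsets. We use it to identify divisors, divisor
classes and sections on the two varieties. $X$ is a {\it Mori dream space} if
$\Pic(X)_\Q=N^1(X)_\Q$ and there are finitely many SQMs $X_i$, with $X$ among
them, such that each $\Nef(X_i)$ is generated by finitely many classes
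semi-ample on $X_i$, and $\Mov(X)=\bigcup\Nef(X_i)$.
\enddefinition

\definition{1.2 Definition: Mori chambers} Suppose $R$ is finitely generated
and $d$ is effective. Rescale $d$ into $\Lambda$ and put
$Y_d=\Proj\bigoplus_{n\ge0}R_{nd}$. This is a projective variety, by Gordan's
lemma, and the sections define a morphism
$$
f_d:X(d)\rightarrow Y_d.
$$
Neither depends on the scaling. By (1.0.1), over the affine chart of $Y_d$
given by $s\in\Sigma(d)$, the map $f_d$ is the canonical map
$$
X_s\rightarrow\Spec\cO(X_s). \tag 1.2.1
$$
For $d$ sufficiently divisible, $H_d=\cO_{Y_d}(1)$ is an ample line bundle
generated by $R_d$, and $f_d^*H_d=\cO(d)|_{X(d)}$.

Two effective classes $d,e$ are {\it Mori equivalent} if an isomorphism
$Y_d\cong Y_e$ identifies the rational maps $f_d$ and $f_e$. A {\it Mori
chamber} is the closure of an equivalence class with non-empty interior.
\enddefinition

Let $f:X\dasharrow Y$ be a dominant rational map to a normal projective
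variety. Resolve it by $\mu:W\rightarrow X$ and $\nu:W\rightarrow Y$, with $W$
normal and projective and $\mu$ birational. As in \cite{HK, 1.1}, $f$ is a
{\it contraction} if $\nu_*\cO_W(F)=\cO_Y$ for every $\mu$-exceptional Cartier
divisor $F\ge0$.

\proclaim{1.3 Lemma} If $R$ is finitely generated, every contraction is $f_d$
for some effective $d$.
\endproclaim
\demo{Proof} Choose a very ample divisor $A$ on $Y$ such that
$D=\mu_*\nu^*A$ is Cartier. The Cartier divisor $F=\mu^*D-\nu^*A$ is
$\mu$-exceptional and depends only on the linear equivalence class of $A$.
Given a prime divisor of $W$, we may take $A$ effective with $\nu^*A$ not
containing it. Hence $F\ge0$. By the projection formula
$$
H^0(X,nD)=H^0(W,n\nu^*A+nF)=H^0(Y,nA)
$$
as subspaces of $k(X)$, for all $n\ge0$. Take $d$ to be the class of $D$.
\qed\enddemo

\proclaim{1.4 Lemma} Let $Z$ be a normal variety with $A=\cO(Z)$ finitely
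generated, and let $\pi:Z\rightarrow\Spec A$ be the canonical map.
\roster
\item $\Spec A$ is normal, and each of its prime divisors is dominated by a
prime divisor of $Z$.
\item If $Z$ is quasi-projective with torsion class group, then $\pi$ is an
open immersion with large image. In particular $\Spec A$ has torsion class
group.
\endroster
\endproclaim
\demo{Proof} $A$ is integrally closed in $k(Z)$, so it is normal. Let
$\frak p\subset A$ be a prime of height one and $0\ne a\in\frak p$. Let
$\frak q_1,\dots,\frak q_m\subset A$ be the ideals of the components of the
zero divisor of $a$ on $Z$. They are non-zero primes. If $b$ lies in all of
them, then $b^N/a$ has no poles on $Z$ for $N\gg0$, so
$b^N\in aA\subset\frak p$. Thus $\bigcap\frak q_i\subset\frak p$. So some
$\frak q_i$ is contained in $\frak p$, and hence equals it. This proves (1).

In (2), $Z$ is covered by affine open sets which are non-vanishing loci of
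sections of powers of an ample line bundle. Some power of this bundle is
trivial, so these sets have the form $Z_a$ with $a\in A$. As
$\cO(Z_a)=A[1/a]$, the map $\pi$ is an isomorphism over each such
$\Spec A[1/a]$. So it is an open immersion, and its image is large by (1).
\qed\enddemo

\proclaim{1.5 Lemma} Let $t_0,\dots,t_m,u$ be sections of a line bundle on a
projective variety, and suppose the $t_i$ have no common zero. Then
$$
u^N+c_1(t)u^{N-1}+\dots+c_N(t)=0
$$
for some $N>0$ and forms $c_j$ of degree $j$.
\endproclaim
\demo{Proof} The morphism $(t_0:\dots:t_m:u)$ to $\Bbb P^{m+1}$ has closed
image, which does not contain $(0:\dots:0:1)$. Take a form which vanishes on
the image but not at this point. \qed\enddemo

\proclaim{1.6 Lemma} If $\Mov(X)$ is polyhedral, then all but finitely many
prime divisors of $X$ are movable.
\endproclaim
\demo{Proof} $\Mov(X)$ is defined by finitely many linear inequalities
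$\ell\ge0$, one for each facet. We show that each fails for at most one prime
divisor. Suppose $E\ne F$ are prime, with $\ell(E),\ell(F)<0$. Choose $c>0$
with $\ell(E-cF)=0$, and $d$ in the relative interior of the facet. For small
$\epsilon>0$ the class $d'=d+\epsilon(E-cF)$ is still in the facet, and
$$
d+\epsilon E=d'+\epsilon cF.
$$
The stable base locus of this class contains no prime divisor other than $E$,
by the left side, and none other than $F$, by the right. So the class is
movable. But $\ell$ is negative on it, a contradiction. \qed\enddemo

\subhead \S 2 Cox rings and GIT \endsubhead

\subhead 2.0 Notation \endsubhead
When $R$ is finitely generated, we fix generating sections $s_1,\dots,s_n$, of
degrees $w_1,\dots,w_n$. Call $d\in\Lambda_\Q$ {\it general} if it lies in no
proper subspace spanned by a subset of the $w_i$. General classes are dense.
None of them is on the boundary of a cone generated by a subset of the $w_i$.

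Let $p$ be a point of an SQM of $X$, or of a variety on which $R$ is a ring of
functions. Let $\omega(p)$ be the cone generated by the $w_i$ with
$s_i(p)\ne0$. Each $R_d$ is spanned by monomials in the $s_i$, so
$$
s(p)\ne0\text{ for some }s\in\Sigma(d)\iff d\in\omega(p). \tag 2.0.1
$$
(On an SQM, $s(p)\ne0$ means that $p$ is off the zero divisor of $s$. Taking
powers, one need only consider degrees which are Cartier there.)

\proclaim{2.1 Proposition} Suppose $R$ is finitely generated.
\roster
\item If $d$ is effective and general, then $Y_d$ is normal and
$\Q$-factorial, and $f_d:X(d)\rightarrow Y_d$ is an open immersion with large
image.
\item $X$ is a Mori dream space.
\endroster
\endproclaim
\demo{Proof} The charts of the monomials $s\in\Sigma(d)$ cover $Y_d$. The
degrees of the generators occurring in such an $s$ span a subspace containing
$d$, so they span $\Lambda_\Q$. These generators have no zeros on $X_s$. Hence
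the surjection $\Lambda_\Q=\Cl(X)_\Q\rightarrow\Cl(X_s)_\Q$ is zero. Now
(1.4), applied to (1.2.1), gives (1).

Let $X'$ be any SQM, for example $X$. By (2.0.1) its semi-ample cone is
$\bigcap_{p\in X'}\omega(p)$. This is polyhedral, and there are only finitely
many possibilities for it as $X'$ varies. It is closed and contains the ample
classes, so by Kleiman's theorem it is the whole nef cone. In particular a
numerically trivial class is semi-ample, hence zero, and so
$\Pic(X')_\Q=N^1(X')_\Q$.

The union of the cones $\Nef(X')$ is therefore a finite union, closed, and
contained in $\Mov(X)$. It contains each general movable class $d$, because by
(1) $Y_d$ is then an SQM, on which $d$ is ample. Every movable class is a limit
of general movable classes, as one sees by adding small ample classes. So the
union is $\Mov(X)$. \qed\enddemo

\subhead 2.2 Notation \endsubhead
Let a reductive group $G$, not necessarily connected, act on a normal affine
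variety $V$. (Normality is implicit in \cite{HK}.) For a character
$d\in\chi(G)$ let $L_d$ be the trivial bundle linearized by $d$, and let
$\cO(V)_d=H^0(V,L_d)^G$ be the space of semi-invariants of weight $d$. The
semi-stable locus $U_d$ is the set where some semi-invariant of weight $nd$,
$n>0$, is non-zero. This makes sense for $d\in\chi(G)_\Q$. Let $C$ be the cone
of those $d$ with $U_d\ne\emptyset$. Two elements of $C$ are {\it GIT
equivalent} if their semi-stable loci agree. A {\it GIT chamber} is the closure
of an equivalence class with non-empty interior.

We need only the foundational facts, \cite{MFK, Ch. 1 and its appendix}. The
invariants of $G$ acting on an affine variety are finitely generated, and the
semi-invariants define a good, hence categorical, quotient
$$
q_d:U_d\rightarrow Q_d=\Proj\bigoplus_{n\ge0}\cO(V)_{nd}.
$$

\proclaim{2.3 Theorem (Hu--Keel)} Let $x$ be a character with $Q_x$
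projective. Assume:
\roster
\item $U_x$ is large in $V$ and all its points are stable.
\item $\Cl(V)$ is torsion.
\item $Q_x$ is $\Q$-factorial.
\item The maps $d\mapsto L_d|_{U_x}$ and $q_x^*$ give isomorphisms
$\chi(G)_\Q\cong\Pic^G(U_x)_\Q\cong\Pic(Q_x)_\Q$.
\endroster
Then $Q_x$ is a Mori dream space. The isomorphism of (4) takes $C$ to the
effective cone, which is closed, and the GIT chambers to the Mori chambers.
The semi-stable locus is constant on the interior of each chamber. Every
contraction of $Q_x$ is the map $Q_x\dasharrow Q_d$ induced by some character
$d$.
\endproclaim
\demo{Proof} Put $X=Q_x$, which is normal because $V$ is. By (4) we can choose
characters $d_1,\dots,d_r$ forming a basis of $\chi(G)_\Q$, Cartier divisors
$D_i$ on $X$, and equivariant isomorphisms
$L_{d_i}|_{U_x}\cong q_x^*\cO(D_i)$. Identify $d_i$ with $D_i$. Since $U_x$ is
large, $H^0(X,d)=H^0(U_x,L_d)^G=\cO(V)_d$ for $d\in\Lambda$, compatibly with
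products. So
$$
R=\bigoplus_{d\in\Lambda}\cO(V)_d=(\cO(V)\otimes k[\Lambda])^G,
$$
where the basis element of $k[\Lambda]$ indexed by $d$ is given weight $-d$.
Thus $R$ is finitely generated, and $X$ is a Mori dream space by (2.1). Both
$C$ and the effective cone are generated by the $w_i$. Moreover $Q_d=Y_d$, and
$f_d\circ q_x=q_d$ as rational maps, so the claim about contractions is (1.3).
As $q_d$ is determined by $U_d$, GIT equivalence implies Mori equivalence.

Now let $d$ and $e$ be Mori equivalent, and suppose their common map
$f:X\dasharrow Y$ is birational. We claim that
$$
U_{ad+be}=U_d\cap U_e\qquad\text{for all rational }a,b>0. \tag 2.3.1
$$
By scaling we may assume $a=b=1$. The inclusion $\supset$ follows by
multiplying sections. For the other, let $u\in\Sigma(d+e)$. Replacing $d,e$ by
a common multiple and $u$ by a power, we may assume that $u\in R_{d+e}$ and
that the bundles $H_d,H_e$ of (1.2) are defined on $Y$.

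By (1.4.1) and (1.2.1), $Y$ is normal, and each prime divisor of $Y$ is
dominated by a prime divisor of $X(d)$ and by one of $X(e)$. As $f$ is
birational, both are its strict transform. So $f^{-1}$ is a morphism from a
large open subset of $Y$ into $X(d)\cap X(e)$. It pulls $u$ back to a section
of $H_d\otimes H_e$, which extends to all of $Y$. The products $st$, with
$s\in R_d$ and $t\in R_e$, generate this bundle. So $u$ satisfies an equation
as in (1.5), whose lower coefficients are forms of positive degree in these
products. The equation holds on a dense subset of $X$, hence in $R$, hence on
$V$. Off $U_d\cap U_e$ all the products vanish, and therefore so does $u$. This
proves (2.3.1).

Let $d\in C$ be general, with GIT class $\Cal G$ and Mori class $\Cal M$. By
(2.0.1), $\Cal G$ is a neighborhood of $d$. By (2.1), $f_d$ is birational, so
(2.3.1) applies to any two elements of $\Cal M$. If $e\in\Cal M$, the
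semi-stable locus is thus constant on the open segment from $d$ to $e$, and
near $d$ it is $U_d$. So this segment lies in $\Cal G$, and
$$
\Cal G\subset\Cal M\subset\overline{\Cal G}.
$$
Any class of either kind with non-empty interior contains a general $d$. Hence
the two kinds of chambers coincide. Finally (2.3.1) shows that $\Cal G$ is
convex, so it contains the interior of its closure. \qed\enddemo

\proclaim{2.4 Theorem (Hu--Keel)} Let $X$ be a normal $\Q$-factorial
projective variety with $\Pic(X)_\Q=N^1(X)_\Q$, and let $R$ be a Cox ring.
Then $X$ is a Mori dream space if and only if $R$ is finitely generated.

In that case let the torus $G=\Hom(\Lambda,\Bbb G_m)$ act on $V=\Spec R$
through the grading. For ample $x\in\Lambda$ we have $X=Q_x$, and the
hypotheses of (2.3) hold. After replacing $\Lambda$ by $m\Lambda$, for a
suitable $m>0$, the torus acts freely on $U_d$ for every $d$ in the interior of
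a Mori chamber.
\endproclaim
\demo{Proof} One implication is (2.1). Suppose $X$ is a Mori dream space. For
each prime divisor $P$ choose a section $u_P$ whose zero divisor is a positive
multiple of $P$. For each $X_i$ in (1.1) choose finitely many generators
$a_{ij}\in\Lambda$ of $\Nef(X_i)$, Cartier and base point free on $X_i$. Let
$S\subset R$ be the subalgebra generated by the spaces $R_{a_{ij}}$ and by the
$u_P$ with $P$ not movable. The $a_{ij}$ generate $\Mov(X)$, so $S$ is finitely
generated by (1.6).

If $P$ is movable, it is nef on some $X_i$. A power of $u_P$ then has degree
$\sum_j n_ja_{ij}$ with integers $n_j\ge0$. The elements of $S$ of this degree
have no common zero on $X_i$, so $u_P$ is integral over $S$ by (1.5). Every
section has a power which is a constant times a product of the $u_P$, as one
sees by comparing zero divisors. Thus $R$ is integral over $S$. Its fraction
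field lies in that of $k(X)[\Lambda]$, so it is finitely generated, and hence
finite over the fraction field of $S$. By Noether's theorem $R$ is a finite
$S$-module, and so a finitely generated algebra.

For the second statement consider the Zariski locally trivial principal
$G$-bundle
$$
q:Z=\Spec_X\bigoplus_{d\in\Lambda}\cO(d)\rightarrow X.
$$
$Z$ is normal and quasi-projective, and $\cO(Z)=R$. The pullback
$\Cl(X)\rightarrow\Cl(Z)$ is onto: this holds over an open set where the bundle
is trivial, and the remaining prime divisors of $Z$ are pullbacks. It kills
$\Lambda$, because $q^*\cO(d)$ is the trivial bundle linearized by $d$. So
$\Cl(Z)$ is torsion. By (1.4), $V$ is normal with torsion class group, and $Z$
is a large open subset of $V$.

Let $x$ be ample. The sets $X_s$, $s\in\Sigma(x)$, are affine and cover $X$,
and by (1.0.1) $q^{-1}(X_s)=\Spec R[1/s]$. Thus $U_x=Z$ and $q_x=q$. As $q$ is
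a principal bundle, all points of $Z$ are stable, and
$q^*:\Pic(X)\rightarrow\Pic^G(Z)$ is an isomorphism. It sends $\cO(d)$ to
$L_d|_Z$. This verifies the hypotheses of (2.3).

Finally choose $m$ so that $m\Lambda$ lies in every finite index subgroup of
$\Lambda$ generated by a subset of the $w_i$. Let
$R'=\bigoplus_{d\in m\Lambda}R_d$, with torus $G'$ and semi-stable loci $U'_d$.
All of the above applies to $R'$. Let $d$ be interior to a chamber. By (2.3) we
may assume $d$ is general without changing $U'_d$. This set is covered by the
$\Spec R'[1/s]$, where $s\in\Sigma(d)\cap R'$ is a monomial in the $s_i$. The
generators occurring in $s$ are units of $R[1/s]$, and their degrees generate a
subgroup of finite index. So $R'[1/s]$ has a unit of every degree in
$m\Lambda$. It is therefore a Laurent polynomial ring over its degree zero part,
and $\Spec R'[1/s]\cong\Spec\cO(X_s)\times G'$ equivariantly. \qed\enddemo

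\remark{2.5 Remark} In \cite{HK, 2.2} it is noted that hypotheses (3) and (4)
of (2.3) follow from (1) and (2). This is not used above. It requires the units
of $V$ to be constant (consider $\Bbb G_m$ acting on itself), and can then be
seen as follows.

Over an invariant affine open subset of $U_x$, all stabilizers on the total
space of $L_{-d}$ are finite. So all orbits are closed, and invariants separate
any non-zero vector from the zero section. Thus a power of $L_d|_{U_x}$ is
locally generated by invariant sections, and so descends to $Q_x$. The map
$q_x^*$ is injective by the projection formula. Since $U_x$ has torsion Picard
group and constant units, a power of any linearized line bundle is $L_d|_{U_x}$
for a unique $d$. This gives (4).

The map $q_x$ is open with equidimensional fibres, so the preimage of a prime
divisor $P$ is an invariant divisor. A multiple of it is cut out by a function,
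which is semi-invariant because units are constant. A power of this function
descends to a section of a line bundle with zero set $P$. This gives (3).
\endremark

\subhead \S 3 Connections with earlier proofs \endsubhead

The statements, the definitions, and the identification of sections with
semi-invariants are due to Hu and Keel. Lemma (1.3) is half of \cite{HK, 1.6},
with a direct argument in place of negativity of contraction. Their proof takes
the chamber structure and the maps at the walls from variation of GIT. For
finite generation they run Mori's program to decompose the whole effective
cone, \cite{HK, 1.11}, and apply Zariski's lemma, \cite{HK, 2.8}, to each piece.
The proof above crosses no walls and constructs no flips.

The closest earlier proof of the first assertion of (2.4) is
\cite{AHL, Theorem 2.3}; see also \cite{ADHL, \S 4.3}. It treats normal
complete varieties in characteristic zero, and takes the models and their
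properties from \cite{Ha, Corollary 4.3}. In the other direction it assumes the
effective cone polyhedral and uses Zariski's lemma. The idea of generating $R$
from semi-ample classes and fixed prime divisors comes from there. The proof in
\cite{KKL}, over $\Bbb C$, also makes use of the boundary of the moving cone.
It relies on resolution of singularities and Nakayama's decomposition, and it
does not address the GIT statements. Okawa, \cite{O}, refines the comparison of
chambers by means of Zariski decompositions, and Maslovari\'c, \cite{M}, treats
unstable loci of codimension one. We do not reprove these extensions.

The cones $\omega(p)$ are the orbit cones of Berchtold and Hausen, \cite{BH2},
used for reductive groups in \cite{AH}. Of that theory we need only (2.0.1).
Monomials of general degree are {\it relevant} elements in the sense of Brenner
and Schr\"oer, \cite{BS}, whose charts are applied to divisorial rings in
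\cite{KU}. Computing the class group on the torsor is a familiar route to the
factoriality of Cox rings, cf. \cite{BH1}, \cite{ADHL}. Lemmas (1.4) and (1.5)
are classical: the first combines standard facts on Krull domains and
quasi-affine varieties, and the second is the projection step of Noether
normalization. We claim no priority for (1.6).

What this paper contributes is the observation that these facts suffice. In
particular, (1.4) on monomial charts replaces the structure theory of the
models, and the identity (2.3.1), obtained from (1.5), replaces the geometric
analysis of the chambers.

\medskip
\ref \by [AHL] \quad M. Artebani, J. Hausen and A. Laface
 \paper On Cox rings of K3 surfaces
 \jour Compos. Math. \vol 146 \yr 2010 \pages 964--998
\endref
\ref \by [ADHL] \quad I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface
 \book Cox Rings \publ Cambridge Univ. Press \yr 2015
\endref
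\ref \by [AH] \quad I. Arzhantsev and J. Hausen
 \paper Geometric invariant theory via Cox rings
 \jour J. Pure Appl. Algebra \vol 213 \yr 2009 \pages 154--172
\endref
\ref \by [BH1] \quad F. Berchtold and J. Hausen
 \paper Homogeneous coordinates for algebraic varieties
 \jour J. Algebra \vol 266 \yr 2003 \pages 636--670
\endref
\ref \by [BH2] \quad F. Berchtold and J. Hausen
 \paper GIT-equivalence beyond the ample cone
 \jour Michigan Math. J. \vol 54 \yr 2006 \pages 483--515
\endref
\ref \by [BS] \quad H. Brenner and S. Schr\"oer
 \paper Ample families, multihomogeneous spectra, and algebraization of formal schemes
 \jour Pacific J. Math. \vol 208 \yr 2003 \pages 209--230
\endref
\ref \by [E] \quad D. Eisenbud
 \book Commutative Algebra with a View Toward Algebraic Geometry
 \publ Springer \yr 1995
\endref
\ref \by [H] \quad R. Hartshorne
 \book Algebraic Geometry \publ Springer \yr 1977
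\endref
\ref \by [Ha] \quad J. Hausen
 \paper Cox rings and combinatorics II
 \jour Mosc. Math. J. \vol 8 \yr 2008 \pages 711--757
\endref
\ref \by [HK] \quad Y. Hu and S. Keel
 \paper Mori dream spaces and GIT
 \jour Michigan Math. J. \vol 48 \yr 2000 \pages 331--348
\endref
\ref \by [KKL] \quad A.-S. Kaloghiros, A. K\"uronya and V. Lazi\'c
 \paper Finite generation and geography of models
 \jour arXiv:1202.1164
\endref
\ref \by [Kl] \quad S. Kleiman
 \paper Toward a numerical theory of ampleness
 \jour Ann. of Math. \vol 84 \yr 1966 \pages 293--344
\endref
\ref \by [KU] \quad A. K\"uronya and S. Urbinati
 \paper Geometry of multigraded rings and embeddings into toric varieties
 \jour arXiv:1912.04374
\endref
\ref \by [M] \quad M. Maslovari\'c
 \paper Quotients of spectra of almost factorial domains and Mori dream spaces
 \jour arXiv:1508.00539
\endref
\ref \by [MFK] \quad D. Mumford, J. Fogarty and F. Kirwan
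 \book Geometric Invariant Theory \bookinfo 3rd edition \publ Springer \yr 1994
\endref
\ref \by [O] \quad S. Okawa
 \paper On images of Mori dream spaces
 \jour Math. Ann. \vol 364 \yr 2016 \pages 1315--1342
\endref
\enddocument
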